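\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\parskip\smallskipamount

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ann}{\mathbb{A}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\around}{\text{\rm around }}
\newcommand{\across}{\text{\rm across }}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof that the $\gamma$-LQG metric converges to the critical metric as $\gamma\to2$}
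\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kavvadias' theorem that the subcritical Liouville quantum gravity metric, divided by the median distance from $0$ to $1$, converges to the critical one as $\gamma\uparrow2$, locally uniformly and in probability. A first moment computation bounds the sum over scales of the distances around and across annuli, uniformly in their center and in $\gamma$. This bound gives equicontinuity. Through the Gaussian Poincar\'e inequality it also gives compactness for convergence in probability, so subsequential limits are automatically functions of the field. We use neither estimates for the maximum of the field nor earlier results on continuity in $\gamma$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Liouville quantum gravity (LQG) with parameter $\gamma\in(0,2]$ is the random geometry with formal metric tensor $e^{\gamma h}(dx^2+dy^2)$, where $h$ is a Gaussian free field (GFF). Since $h$ is only a distribution, the associated distance function is defined by approximation.

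\textbf{Liouville first passage percolation.} Let $\xi>0$ and let $h^\star_\varepsilon$ be the convolution of $h$ with the heat kernel at time $\varepsilon^2/2$. The Liouville first passage percolation (LFPP) distance between two points is the infimum of $\int e^{\xi h^\star_\varepsilon(P(t))}|P'(t)|\,dt$ over piecewise $C^1$ paths $P$ joining them. The median length of a left-right crossing of the unit square is $\varepsilon^{1-\xi Q(\xi)+o(1)}$, where $Q$ is continuous and non-increasing \cite[Proposition~1.1]{DG23a}. After division by this median, LFPP converges in probability to a lower semicontinuous metric $D_h^\xi$ \cite[Theorem~1.3]{DG23b}.

\textbf{Subcritical and critical regimes.} There is a unique $\xi_c$ with $Q(\xi_c)=2$, and $\xi_c<1/2$ (see \cite[Section~1.2]{DG23b} and \cite{GP19}). The values $\xi<\xi_c$ correspond to $\gamma\in(0,2)$ through $Q=2/\gamma+\gamma/2$, and for each of them $D_h^\xi$ a.s.\ induces the Euclidean topology \cite{DDDF20,GM21}. Ding and Gwynne \cite{DG24} proved that this remains true at $\xi_c$, which corresponds to $\gamma=2$, although H\"older continuity is lost there. Kavvadias proved that the metric is continuous in $\xi\in(0,\xi_c)$ in \cite{Kav25}, and treated the endpoint $\xi_c$ in \cite{Kav26}.

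\subsection{Main result}
We give a new proof of the main theorem of \cite{Kav26}.

\begin{theorem}[{\cite[Theorem~5]{Kav26}}]\label{thm:main}
Let $h$ be a whole-plane GFF whose average on the unit circle is zero, and put
\[
\beta(\xi):=\inf\{l>0:\PP[D_h^\xi(0,1)\le l]>1/2\},\qquad \widehat D_h^\xi:=\beta(\xi)^{-1}D_h^\xi .
\]
If $\xi_j\in(0,\xi_c)$ and $\xi_j\to\xi_c$, then $\widehat D_h^{\xi_j}\to\widehat D_h^{\xi_c}$ in probability for the local uniform topology on $\CC\times\CC$.
\end{theorem}

The proof in \cite{Kav26} obtains tightness by making the argument of \cite{DG24} uniform in $\xi$. That argument needs a logarithmic correction for the maximum of the GFF, an occupation estimate for Brownian bridges, and separate treatments of large and small circle averages. The limit in law is then identified by \cite[Theorem~8.19]{Kav25}. We replace both parts, and we use no result of \cite{DG24,Kav25,Kav26}. Apart from classical facts, our inputs are the facts on $Q$ and on the subcritical topology recalled above, the axiomatic characterization of the metric (Theorem~\ref{thm:unique}), and the standard independence across annuli (Lemma~\ref{lem:annuli}). We do not recover the explicit modulus of continuity of \cite[Proposition~9]{Kav26}, which Theorem~\ref{thm:main} does not need.

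\subsection{Basic notation}
We write $B_r(z)$ for the open disk, $\DD=B_1(0)$, $\Ann_{r,s}(z)=B_s(z)\setminus\overline{B_r(z)}$, and $f_r(z)$ for the average of $f$ on $\partial B_r(z)$. For a metric $D$, the length of a path $P$ is $\len(P;D)$, and $D(\cdot,\cdot;V)$ is the infimum of the lengths of connecting paths in $V$. For an annulus $\Ann$, $D(\across\Ann)$ is the distance between its two boundary circles, and $D(\around\Ann)$ is the infimum of the lengths of paths in $\Ann$ that separate them.

Throughout, we fix $\xi_0\in(0,\xi_c)$ and set
\[
p:=4/\xi_0>8,\qquad U:=B_{1/100}(0).
\]
Unless stated otherwise, $\xi\in[\xi_0,\xi_c)$, and $C$ denotes a constant which depends only on $\xi_0$ and may change from line to line.

\subsection{Outline}
Let $\Sigma_N$ be the supremum over $z\in\Ub$ of the sum, over $n\ge N$, of the distances around and across annuli of size $e^{-n}$ near $z$. Everything rests on Proposition~\ref{prop:key}, which says that $\EE\Sigma_N\to0$ uniformly in $\xi$.

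\textbf{The key estimate.} The $n$th term of the sum is at most about $e^{-\xi X_n}$, where $X_n=2n-h_{e^{-n}}(z)$ up to a constant. The function $\sqrt x$, which solves $\frac12f''+\frac1{8x^2}f=0$, provides a supermartingale. A first moment bound then shows, for all $z$ at once, that $X_n$ is at least a constant times $s_n=\sum_{k\le n}X_k^{-2}$, up to an additive error. Hence $e^{-\xi X_n}\lesssim(s_n-s_{n-1})e^{-cs_n}$, and the sum is dominated by $\int_0^\infty e^{-cs}ds$. The same first moment keeps $X_n$ positive. This is Section~\ref{sec:key}.

\textbf{Compactness.} The variable $\Sigma_N$ bounds distances between nearby points (Section~\ref{sec:string}). It also bounds the small-scale part of the logarithmic potential of the length measure on a geodesic. This measure is the derivative of the distance with respect to $h$. By the Poincar\'e inequality, distances are therefore uniformly close to functions of finitely many Gaussian coordinates, and subsequences converge in probability (Section~\ref{sec:compact}).

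\textbf{Conclusion of the proof.} Kolmogorov's zero-one law shows that the limit is a metric, and the axioms pass to the limit (Section~\ref{sec:end}).

\textbf{Sources of the ideas.} The normalization by a high quantile and the covering argument in Lemma~\ref{lem:moment} follow \cite{Kav25}, which builds on \cite{DFGPS20}. Stringing paths together, and controlling annulus distances and oscillations of the field by one variable $M_n$, come from \cite{DG24,Kav26}. Proposition~\ref{prop:key} is an analog for the GFF of the boundedness of discounted sums along a critical branching random walk, which A\"id\'ekon, Hu and Shi \cite{AHS24} proved using local times. The function $\sqrt x$ is the one familiar from Hardy's inequality. Poincar\'e and Efron--Stein inequalities were applied to LFPP in \cite{DF20,DDDF20}, and the derivative of LQG distances is studied in \cite{Cai26}. Compactness from derivative bounds on Gaussian space goes back at least to \cite{DMN92}. The local comparison in Proposition~\ref{prop:identify} is in the spirit of \cite[Lemma~7.1]{DF20}.

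\section{Preliminaries}

\subsection{Gaussian free field}
From now on $h$ is the whole-plane GFF with $h_1(0)=0$. Its covariance is $\log\frac{(|u|\vee1)(|v|\vee1)}{|u-v|}$, and we take a continuous version of its circle averages (see \cite{She07,DS11}). If $\phi(u)=x+r\omega u$ with $r>0$ and $|\omega|=1$, then $h^\phi:=h\circ\phi-h_r(x)$ has the law of $h$. We write $h^{x,r}$ when $\omega=1$.

For $x\in\Ub$ and $k\ge1$, the covariance of $h_{e^{-k}}(x)$ with $h(u)$ equals $k$ for all $u\in\overline{B_{e^{-k}}(x)}$. Hence
\begin{equation}\label{eq:walk}
(h_{e^{-k}}(x))_{1\le k\le n}\ \text{is a standard Gaussian random walk independent of } h^{x,e^{-n}}|_{\DD}.
\end{equation}

We also use the expansion $h=\sum_{i\ge1}\zeta_if_i$. Here the $\zeta_i$ are independent standard Gaussians. The $f_i$ are an orthonormal basis for $(f,g)_\nabla=\frac1{2\pi}\int\nabla f\cdot\nabla g$, and each $f_i$ is a smooth compactly supported function minus its average on $\partial\DD$. Call an event \emph{shift invariant} if a.s.\ its occurrence is unchanged when any finite linear combination of the $f_i$ is added to $h$. Up to a null set, such an event is a tail event for $(\zeta_i)$, so it has probability $0$ or $1$.

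The following is a special case of \cite[Lemma~3.1]{GM20}.

\begin{lemma}\label{lem:annuli}
For each $\lambda>0$ there are $\mathfrak p\in(0,1)$ and $c>0$ with the following property. Let $x\in\CC$, and for $k\ge3$ let $E_k$ be an event of probability at least $\mathfrak p$ which is determined by the restriction of $h^{x,4^{-k}}$ to $\Ann_{1/4,1/2}(0)$. Then $\PP[\text{none of }E_3,\dots,E_m\text{ occurs}]\le ce^{-\lambda m}$ for all $m\geq 3$.
\end{lemma}

\subsection{LQG metrics}
For a metric $D$ and a continuous function $f$, let $e^f\cdot D$ be the length metric in which a path $P$, parameterized by $D$-length, has length $\int e^{f(P(t))}dt$.

\begin{definition}\label{def:lqg}
An LQG metric with parameter $\xi>0$ is a measurable map $\psi\mapsto D_\psi$ from distributions on $\CC$ to lower semicontinuous metrics on $\CC$, possibly infinite, such that the following hold a.s.\ whenever $\psi$ is a whole-plane GFF plus a (possibly random) continuous function.
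\begin{enumerate}[\rm(I)]
\item \textbf{Length space.} $D_\psi$ is a length metric.
\item \textbf{Locality.} For each fixed open $V$, $D_\psi(\cdot,\cdot;V)$ is a measurable function of $\psi|_V$.
\item \textbf{Weyl scaling.} $D_{\psi+f}=e^{\xi f}\cdot D_\psi$ simultaneously for all continuous $f$.
\item \textbf{Covariance.} For fixed $r>0$ and $z\in\CC$, $D_\psi(ru+z,rv+z)=D_{\psi(r\cdot+z)+Q(\xi)\log r}(u,v)$ for all $u,v$.
\item \textbf{Finiteness.} $D_\psi(K_1,K_2;V)<\infty$ for fixed connected open $V$ and disjoint compact connected sets $K_1,K_2\subset V$ which are not points.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem~1.8 and Proposition~1.9]{DG23b}}]\label{thm:unique}
For each $\xi>0$, the limit $D^\xi_h$ of LFPP is given by an LQG metric with parameter $\xi$. Any two LQG metrics with parameter $\xi$ a.s.\ agree up to a deterministic positive factor. They are also covariant under rotations.
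\end{theorem}

In particular, for each fixed $\phi(u)=x+r\omega u$, a.s.
\begin{equation}\label{eq:scale}
D^\xi_h(\phi(u),\phi(v))=r^{\xi Q(\xi)}e^{\xi h_r(x)}D^\xi_{h^\phi}(u,v)\quad\text{for all }u,v\in\CC .
\end{equation}

We use two classical facts from plane topology \cite[\S57, \S61]{Kur68}. First, a path separating the boundaries of an annulus contains in its trace a Jordan curve that separates them. This curve is no longer than the path, so distances around annuli can be computed with Jordan curves. Second, if a closed subset of a closed disk separates two points of the disk, then so does one of its connected components (the Phragm\'en--Brouwer property).

\subsection{Re-normalized LQG metrics}
Given $\mathfrak p\in(0,1)$, let $\alpha(\xi)\in(0,\infty)$ be a $\mathfrak p$-quantile of $D_h^\xi(\around\Ann_{1/4,1/2}(0))$, and put $\tD^\xi:=\alpha(\xi)^{-1}D^\xi$. Thus
\begin{equation}\label{eq:quantile}
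\PP[\tD^\xi_h(\around\Ann_{1/4,1/2}(0))\le1]\ge\mathfrak p,\qquad
\PP[\tD^\xi_h(\around\Ann_{1/4,1/2}(0))\ge1]\ge1-\mathfrak p .
\end{equation}
For $n\ge0$, $x\in\CC$ and $r=e^{-n}$, define
\[
W_n(x):=\tD^\xi_h(\around\Ann_{r/4,r/2}(x))+\tD^\xi_h(\across\Ann_{r/20,r/2}(x)).
\]

\begin{lemma}\label{lem:moment}
There is a choice of $\mathfrak p$, depending only on $\xi_0$, for which $\EE[W_0(0)^p]\le C$.
\end{lemma}

\begin{proof}
Let $\lambda$ be large and take $\mathfrak p$ from Lemma~\ref{lem:annuli}. Call $k$ \emph{good} for $x$ if $\tD^\xi_h(\around\Ann_{r/4,r/2}(x))\le r^{\xi Q(\xi)}e^{\xi h_r(x)}$ with $r=4^{-k}$. By locality, \eqref{eq:scale} and \eqref{eq:quantile}, Lemma~\ref{lem:annuli} applies to these events. Cover $\overline\DD$ by disks of radius $4^{-m-1}$ whose centers form a set $\Xi_m\subset\overline\DD$ with $\#\Xi_m\le C16^m$. Let $T$ be the least $m\ge3$ such that every $x\in\Xi_m$ has a good $k\in[3,m]$. By a union bound, $\PP[T\ge m]\le c_\lambda16^me^{-\lambda m}$.

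On $\{T=m\}$, the good annuli give finitely many Jordan curves of Euclidean diameter at most $1/64$ whose interiors cover $\overline\DD$. Their total $\tD^\xi_h$-length is at most
\[
S_m:=2\sum_{x\in\Xi_m}\sum_{k=3}^me^{\xi h_{4^{-k}}(x)} .
\]
Given a compact connected $\Gamma\subset\overline\DD$, take a minimal subfamily whose interiors cover $\Gamma$. No interior contains another, so two of the curves meet whenever their interiors do. The union of these curves is therefore connected, and it is the trace of a path of length at most $S_m$. For $\Gamma=[0,1]$ this path crosses $\Ann_{1/20,1/2}(0)$. For $\Gamma=\partial B_{3/8}(0)$ it lies in $\Ann_{1/4,1/2}(0)$ and separates the two boundaries, because a connected set joining them enters and leaves one of the interiors. Hence $W_0(0)\le2S_T$.

Since $\operatorname{Var}h_{4^{-k}}(x)\le Ck$ on $\overline\DD$, we have $\|S_m\|_{2p}\le e^{Cm}$ with $C$ independent of $\lambda$. So
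$\|W_0(0)\|_p\le2\sum_m\|S_m\|_{2p}\,\PP[T=m]^{1/(2p)}$ is bounded uniformly in $\xi$ once $\lambda$ is large enough.
\end{proof}

We fix this $\mathfrak p$ from now on.

\section{Proof of the main result}

\subsection{Summing distances across and around annuli over all scales}\label{sec:key}
For $n\ge0$ fix a set $\Lambda_n\subset\Ub$ of at most $Ce^{2n}$ points such that each $z\in\Ub$ is within $e^{-n}/100$ of some $z_n\in\Lambda_n$. We take $\Lambda_0=\{0\}$, and we fix a choice of $z_n$ for each $z$. Put
\[
\Sigma_N:=\sup_{z\in\Ub}\sum_{n\ge N}W_n(z_n).
\]

\begin{proposition}\label{prop:key}
We have $\EE\Sigma_0\le C$, and $\sup_{\xi\in[\xi_0,\xi_c)}\EE\Sigma_N\to0$ as $N\to\infty$.
\end{proposition}

The proof uses one estimate for a single random walk.

\begin{lemma}\label{lem:walk}
There is a universal $a\ge2$ such that the following holds. Let $(X_n)_{n\ge0}$ be a random walk with $N(2,1)$ steps started at $L\ge a$. Let $I_n$ be the indicator of $\{X_0,\dots,X_n\ge a\}$, and let $A_n:=\frac1{16}\sum_{k<n}X_k^{-2}$. Then the numbers $u_n(L):=e^{2n}\EE[I_ne^{A_n-3X_n}]$ satisfy
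\[
\sum_{n\ge0}u_n(L)\le\sqrt L\,e^{-2L}.
\]
\end{lemma}

\begin{proof}
Let $G$ be a standard Gaussian. The function $\sqrt{(1+t)_+}$ differs from $1+t/2-t^2/8$ by $O(|t|^3)$ on $\RR$, so $\EE\sqrt{(x+G)_+}=\sqrt x\,(1-\frac1{8x^2}+O(x^{-3}))$ as $x\to\infty$. We can thus choose $a\geq2$ so that
\[
e^{1/(16x^2)}\,\EE\sqrt{(x+G)_+}\le\sqrt x-e^{-x}\quad\text{for all }x\ge a .
\]
If $\eta\sim N(2,1)$, completing the square gives $\EE[e^{2-2\eta}\varphi(\eta)]=\EE[\varphi(G)]$ for every $\varphi\ge0$. Put $v_n:=e^{2n}\EE[I_ne^{A_n-2X_n}\sqrt{X_n}]$. Conditioning on the first $n$ steps, we get
\[
v_{n+1}\le e^{2n}\EE\big[I_ne^{A_n-2X_n}(\sqrt{X_n}-e^{-X_n})\big]=v_n-u_n(L).
\]
Summing over $n$ gives the lemma, since $v_0=\sqrt Le^{-2L}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
\emph{Step 1. The first moment.} Fix $L\ge a$. For $x\in\Ub$ put $X_0(x):=L$ and $X_n(x):=L+2n-h_{e^{-n}}(x)$ for $n\ge1$. By \eqref{eq:walk} this is a walk as in Lemma~\ref{lem:walk}, and we define $I_n(x)$ and $A_n(x)$ from it. For $x\in\Lambda_n$ and $r=e^{-n}$, put
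\[
\Delta_n(x):=\sup_{|y-x|\le r/2}|h_{r/e}(y)-h_r(x)|,\qquad
M_n(x):=r^{-\xi Q(\xi)}e^{-\xi h_r(x)}W_n(x)+e^{\Delta_n(x)}.
\]
By locality and \eqref{eq:scale}, $M_n(x)$ is a function of $h^{x,r}|_\DD$ and has the law of $M_0(0)$. So it is independent of $X_0(x),\dots,X_n(x)$. Also $\EE[M_n(x)^p]\le C$, by Lemma~\ref{lem:moment} and because the supremum of a continuous Gaussian process on a compact set has Gaussian tails. Since $Q(\xi)\ge2$,
\begin{equation}\label{eq:WM}
W_n(x)\le e^{\xi(L-X_n(x))}M_n(x).
\end{equation}
Define
\[
Y_N:=\sum_{n\ge N}\sum_{x\in\Lambda_n}I_n(x)\,e^{A_n(x)-3X_n(x)}M_n(x)^p,\qquad E_L:=\{Y_0\le e^{-3a}\}.
\]
Independence, Lemma~\ref{lem:walk} and Markov's inequality give
\begin{equation}\label{eq:Y}
\EE Y_N\le C\sum_{n\ge N}u_n(L),\qquad \PP[E_L^c]\le C\sqrt Le^{-2L}.
\end{equation}
Steps 2 and 3 are deterministic, and take place on $E_L$.

\emph{Step 2. No walk goes below $a$.} Suppose that $X_k(y)\ge a$ for all $k\le n$ and $y\in\Ub$, as is the case for $n=0$. Then $I_n(x)=1$ for each $x\in\Lambda_n$. The corresponding term of $Y_0$ gives $e^{3\Delta_n(x)-3X_n(x)}\le e^{-3a}$, that is, $\Delta_n(x)\le X_n(x)-a$. If $y\in\Ub$ and $|y-x|\le e^{-n}/2$, then $|X_{n+1}(y)-X_n(x)-2|\le\Delta_n(x)$. Hence
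\begin{equation}\label{eq:compare}
a\le X_{n+1}(y)\le2X_n(x).
\end{equation}
Every $y\in\Ub$ is this close to some $x\in\Lambda_n$. By induction, $I_n\equiv1$ and \eqref{eq:compare} holds for all $n\geq0$.

\emph{Step 3. Summation.} Fix $z\in\Ub$. Put $b_n:=X_n(z_n)^{-2}\le1$ and $s_n:=b_0+\dots+b_n$. For $k\le n$ we have $|z_n-z_k|\le e^{-k}/50$, so \eqref{eq:compare} gives $X_{k+1}(z_n)\le2X_k(z_k)$. Therefore
\[
A_n(z_n)\ge\frac1{64}\sum_{k\le n-2}b_k\ge\frac{s_n-2}{64}.
\]
For $n\ge N$, we have $M_n(z_n)^p\le Y_Ne^{3X_n(z_n)-A_n(z_n)}$. Insert this in \eqref{eq:WM}, and use $\xi<1/2$ and $\xi-3/p\ge\xi_0/4$. We obtain
\[
W_n(z_n)\le e^{L/2}Y_N^{1/p}e^{-\xi_0X_n(z_n)/4}e^{-A_n(z_n)/p}\le Ce^{L/2}Y_N^{1/p}\,b_ne^{-s_n/(64p)} .
\]
As $b_n=s_n-s_{n-1}$ (with $s_{-1}=0$), we have $\sum_nb_ne^{-s_n/(64p)}\le\int_0^\infty e^{-s/(64p)}ds$. Thus
\begin{equation}\label{eq:SigmaY}
\Sigma_N\le Ce^{L/2}Y_N^{1/p}\quad\text{on }E_L,\text{ for all }N\ge0 .
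\end{equation}

\emph{Step 4. Conclusion.} By \eqref{eq:Y} and \eqref{eq:SigmaY}, $\PP[\Sigma_0>Ce^{L/2}]\le C\sqrt Le^{-2L}$ for all $L\ge a$. Hence $\EE\Sigma_0^2\le C$. By Jensen's inequality on $E_L$ and Cauchy--Schwarz on its complement,
\[
\EE\Sigma_N\le Ce^{L/2}\Big(\sum_{n\ge N}u_n(L)\Big)^{1/p}+CL^{1/4}e^{-L}.
\]
The right side does not depend on $\xi$. Let $N\to\infty$ and then $L\to\infty$.
\end{proof}

\subsection{Stringing together paths}\label{sec:string}
We record two geometric consequences of a bound on $\Sigma_N$. The first gives equicontinuity.

\begin{lemma}\label{lem:string}
If $z,w\in\Ub$ and $|z-w|\le e^{-N}/100$, then $\tD^\xi_h(z,w;B_{e^{-N}}(z))\le2\Sigma_N$.
\end{lemma}

\begin{proof}
For $n\ge N$ choose a Jordan curve $\ell_n$ and a crossing $\pi_n$ which nearly attain the two terms of $W_n(z_n)$, with $\pi_n$ inside the closed annulus. Choose $\ell_n',\pi_n'$ for $w_n$ in the same way. Clearly $\pi_n$ meets $\ell_n$. If $|x-x'|\le r/30$, then a Jordan curve around $\Ann_{r/(4e),r/(2e)}(x')$ also goes around $\Ann_{r/20,r/2}(x)$. So $\pi_n$ meets $\ell_{n+1}$, the same holds for the primed paths, and $\pi_N$ meets $\ell'_{N+1}$. These paths lie in $B_{e^{-N}}(z)$ and shrink to $z$ and $w$ respectively. Since $\tD^\xi_h$ induces the Euclidean topology, concatenating pieces of them gives a path from $z$ to $w$. Its length is at most $2\Sigma_N$ plus an arbitrarily small error.
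\end{proof}

For the second, write $d^\xi:=\tD^\xi_h(\cdot,\cdot;\Ub)$. Fix disjoint closed disks $K_1,K_2\subset U$ of positive radius, and put $F:=d^\xi(K_1,K_2)$. Applying Lemma~\ref{lem:string} along a segment shows that
\begin{equation}\label{eq:Ftight}
F\le C(K_1,K_2)\,\Sigma_0 .
\end{equation}
As $\Ub$ is $\tD^\xi_h$-compact, the Arzel\`a--Ascoli theorem gives a path $P:[0,F]\to\Ub$ from $K_1$ to $K_2$, parameterized by length, which attains $F$. Let $\nu$ be the image of Lebesgue measure on $[0,F]$ under $P$.

\begin{lemma}\label{lem:potential}
If $K_1$ and $K_2$ have Euclidean diameters greater than $e^{-N}$, and $\delta=e^{-N}/5$, then
\[
\int\log_+\frac{\delta}{|z-y|}\,\nu(dy)\le\Sigma_N\quad\text{for all }z\in\Ub .
\]
\end{lemma}

\begin{proof}
The integral is at most $\sum_{n\ge N}\nu(B_{e^{-n}/5}(z))$. Fix $n\ge N$, and put $r=e^{-n}$ and $B=\overline{B_{r/4}(z_n)}\supset B_{r/5}(z)$. It suffices to show that $\nu(B)\le\len(\ell;\tD^\xi_h)$ for each Jordan curve $\ell$ around $\Ann_{r/4,r/2}(z_n)$.

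We may assume that $P$ visits $B$. Let $s$ and $t$ be the first and last times it does so. The sets $\Ub\cap B$ and $\Ub\setminus B_{r/2}(z_n)$ are connected, and $\ell\cap\Ub$ separates them in $\Ub$. By the Phragm\'en--Brouwer property, so does a component $\ell'$ of $\ell\cap\Ub$, which is either an arc of $\ell$ or all of $\ell$. Each of the connected sets $K_1\cup P[0,s]$ and $K_2\cup P[t,F]$ meets both $B$ and $\Ub\setminus B_{r/2}(z_n)$, so each meets $\ell'$. The minimality of $P$ now gives $F\le s+\len(\ell;\tD^\xi_h)+(F-t)$. Hence $\nu(B)\le t-s\le\len(\ell;\tD^\xi_h)$.
\end{proof}

\subsection{Compactness for convergence in probability}\label{sec:compact}

\begin{proposition}\label{prop:compact}
Every sequence in $[\xi_0,\xi_c)$ has a subsequence along which $d^\xi$ converges a.s., locally uniformly on $U\times U$.
\end{proposition}

\begin{proof}
Keep $K_1,K_2,F,\nu$ as above, and regard $\Phi:=e^{-F}$ as a function of the field. In Steps 1--3 we show that these variables, as $\xi$ varies, form a relatively compact subset of $L^2(\PP)$.

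\emph{Step 1. The derivative.} By Weyl scaling, $\log F(h+f)$ is a $\xi$-Lipschitz function of $f$ for the supremum norm. So $\Phi(h+f)$ is $1$-Lipschitz in $f$. By Fubini's theorem, $t\mapsto\Phi(h+tf_i)$ is a.s.\ differentiable at $t=0$; call the derivative $\partial_i\Phi$. Using $P$ as a competitor gives $F(h+tf_i)\le\int e^{\xi tf_i}d\nu$ for all $t\in\RR$, with equality at $t=0$. The two sides must then have the same derivative at $0$, so
\[
\partial_i\Phi=-\xi e^{-F}\int f_i\,d\nu .
\]

\emph{Step 2. The high modes.} Let $N$ and $\delta$ be as in Lemma~\ref{lem:potential}, and let $\sigma$ be the uniform probability measure on $\partial B_\delta(0)$. The signed measure $\mu:=\nu-\nu*\sigma$ has total mass zero. Its logarithmic potential is
\[
u(z):=\int\log\frac1{|z-y|}\,\mu(dy)=\int\log_+\frac\delta{|z-y|}\,\nu(dy)\ge0 .
\]
By Lemma~\ref{lem:potential}, its energy satisfies $(u,u)_\nabla=\int u\,d\mu\le\int u\,d\nu\le F\Sigma_N$. Since $\int f_i\,d\mu=(f_i,u)_\nabla$, Bessel's inequality gives
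\[
\sum_{i\geq1}\Big(\int f_i\,d\mu\Big)^2\le F\Sigma_N .
\]
For the remaining part of $\nu$, Cauchy--Schwarz gives
\[
\sum_{i>m}\Big(\int f_i\,d(\nu*\sigma)\Big)^2\le\varepsilon_{m,N}F^2,\qquad\text{where }\ \varepsilon_{m,N}:=\sup_{y\in\Ub}\sum_{i>m}(f_i)_\delta(y)^2 .
\]
On $\Ub$ we have $\sum_i(f_i)_\delta(y)^2=\operatorname{Var}h_\delta(y)=\log(1/\delta)$. So $\varepsilon_{m,N}\to0$ as $m\to\infty$, by Dini's theorem. Altogether,
\[
\sum_{i>m}(\partial_i\Phi)^2\le2e^{-2F}(\varepsilon_{m,N}F^2+F\Sigma_N)\le\varepsilon_{m,N}+\Sigma_N .
\]

\emph{Step 3. The Poincar\'e inequality.} Let $\Phi_m:=\EE[\Phi\mid\zeta_1,\dots,\zeta_m]$. The Efron--Stein inequality and the one-dimensional Gaussian Poincar\'e inequality \cite[Chapter~3]{BLM13} give
\[
\EE[(\Phi-\Phi_m)^2]\le\sum_{i>m}\EE\big[\operatorname{Var}(\Phi\mid\zeta_k,\,k\ne i)\big]\le\sum_{i>m}\EE[(\partial_i\Phi)^2]\le\varepsilon_{m,N}+\EE\Sigma_N .
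\]
Choosing first $N$ and then $m$, Proposition~\ref{prop:key} makes this small uniformly in $\xi$. For fixed $m$, the $\Phi_m$ are functions of $(\zeta_1,\dots,\zeta_m)$ which are bounded by $1$ and Lipschitz uniformly in $\xi$. By Arzel\`a--Ascoli they form a totally bounded subset of $L^2(\PP)$. Hence so do the $\Phi$.

\emph{Step 4. From disks to points.} By \eqref{eq:Ftight}, $F$ is tight, so it converges in probability whenever $\Phi$ converges in $L^2$. A diagonal argument gives a subsequence along which $d^\xi(K_1,K_2)$ converges in probability for all closed disks $K_1,K_2\subset U$ with rational centers and radii. (If the disks meet, the distance is zero.)

Let $K\subset U$ be compact, and cover it by finitely many such disks which meet $K$ and have diameter at most $e^{-N}/100$. For large $N$, Lemma~\ref{lem:string} gives $|d^\xi(z,w)-d^\xi(K_1,K_2)|\le4\Sigma_N$ whenever $K_1\ni z$ and $K_2\ni w$ belong to the cover. By Proposition~\ref{prop:key}, $d^\xi$ is therefore Cauchy in probability along the subsequence, for the supremum norm on $K\times K$. A further subsequence converges a.s.\ on all compact sets.
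\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}
Let $\xi_j\to\xi_c$ be a sequence in $[\xi_0,\xi_c)$ along which $d^{\xi_j}$ converges a.s., as in Proposition~\ref{prop:compact}. The limit $d$ is a continuous pseudometric on $U$. Write $D^j_\psi:=\tD^{\xi_j}_\psi$. Since $h^\phi$ has the law of $h$, every a.s.\ statement about the sequence $(D^j_h)$ also holds for $(D^j_{h^\phi})$.

\begin{lemma}\label{lem:metric}
Almost surely, $d$ is a metric.
\end{lemma}

\begin{proof}
The closed set $Z:=\{d=0\}\subset U\times U$ is determined by which products $K_1\times K_2$ of rational closed disks it meets. It meets $K_1\times K_2$ exactly when $d^{\xi_j}(K_1,K_2)\to0$. By Weyl scaling this event is shift invariant. So $Z$ is a.s.\ equal to a deterministic set.

Suppose that this set contains a pair $(x,y)$ with $x\ne y$. Given $u\ne v$, let $\phi$ be the complex affine map taking $x,y$ to $u,v$. By \eqref{eq:scale}, $D^j_h(u,v;\phi(\Ub))\to0$ a.s., and $\phi(\Ub)$ has diameter at most $|u-v|/|x-y|$. Apply this to consecutive vertices of a fine regular polygon inscribed in $\partial B_{3/8}(0)$, and concatenate the resulting paths. We find that $D^j_h(\around\Ann_{1/4,1/2}(0))\to0$ a.s., which contradicts \eqref{eq:quantile}.
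\end{proof}

\begin{lemma}\label{lem:global}
Almost surely, $D^j_h$ converges locally uniformly on $\CC\times\CC$ to a length metric $D^\infty$ which induces the Euclidean topology.
\end{lemma}

\begin{proof}
By \eqref{eq:scale} and Lemma~\ref{lem:metric}, a.s.\ for each $R\in\NN$ the metrics $D^j_h(\cdot,\cdot;R\Ub)$ converge locally uniformly on $RU\times RU$ to a continuous metric $d_R$. In particular
\[
\kappa_R:=\lim_{j\to\infty}D^j_h(\across\Ann_{R/400,R/200}(0))
\]
exists and is positive. As $\xi_jQ(\xi_j)\to2\xi_c$, the variable $R^{-2\xi_c}e^{-\xi_ch_R(0)}\kappa_R$ has the law of $\kappa_1$. Also $h_R(0)\sim N(0,\log R)$. So $\kappa_R\to\infty$ in probability, and $\limsup_R\kappa_R=\infty$ a.s.

Let $K$ be compact. Then $\limsup_j\max_{K\times K}D^j_h$ is finite, so we can choose $R$ such that $\kappa_R$ exceeds it and $K\subset B_{R/400}(0)$. For large $j$, nearly minimal $D^j_h$-paths between points of $K$ stay in $B_{R/200}(0)$. Hence $D^j_h\to d_R$ uniformly on $K\times K$. This defines a continuous metric $D^\infty$ on $\CC$, and $D^\infty(0,w)\ge\kappa_R$ whenever $|w|\ge R/200$. So $D^\infty$ is complete and induces the Euclidean topology. Midpoints of the nearly minimal paths stay in a compact set, and they accumulate at $D^\infty$-midpoints. A complete metric with midpoints is a length metric \cite[Section~2.4]{BBI01}.
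\end{proof}

\begin{proposition}\label{prop:identify}
There is a deterministic $c\in(0,\infty)$ such that $D^\infty=cD^{\xi_c}_h$ a.s.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:unique}, it suffices to extend $D^\infty$ to an LQG metric with parameter $\xi_c$. For a distribution $\psi$ and an open set $V$, put
\[
\rho^V_\psi(u,v):=\limsup_{j\to\infty}D^j_\psi(u,v;V),\qquad
D^*_\psi(u,v):=\inf_{P:u\to v}\len(P;\rho^\CC_\psi),
\]
where the infimum is over Euclidean continuous paths.

Let $\psi=h+f$ with $f$ continuous. Let $B$ be an open disk with $\overline B\subset V$, and let $u,v\in B$ satisfy $D^\infty(u,v)<D^\infty(u,\partial B)$. The same inequality holds for $D^j_h$ when $j$ is large. Then nearly minimal $D^j_h$-paths from $u$ to $v$ stay in $B$, and every path from $u$ to $v$ has $D^j_h$-length at least $D^j_h(u,v)$ inside $B$. Weyl scaling for $D^j$ therefore gives
\[
e^{\xi_c\inf_Bf}D^\infty(u,v)\le\rho^V_\psi(u,v)\le e^{\xi_c\sup_Bf}D^\infty(u,v).
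\]
It follows that
\begin{equation}\label{eq:local}
\rho^V_\psi(u,v)=(1+o(1))\,e^{\xi_cf(u)}D^\infty(u,v)\quad\text{as }|u-v|\to0,
\end{equation}
uniformly on compact subsets of $V$. So every path in $V$ has the same length for $\rho^V_\psi$ as for $e^{\xi_cf}\cdot D^\infty$. Thus a.s., for all continuous $f$,
\begin{equation}\label{eq:Dstar}
D^*_\psi=e^{\xi_cf}\cdot D^\infty,\qquad D^*_\psi(u,v;V)=\inf_{P:u\to v,\ P\subset V}\len(P;\rho^V_\psi).
\end{equation}

The first identity gives $D^*_h=D^\infty$, together with Axioms I, III and V. The second gives Axiom II, since $\rho^V_\psi$ is determined by $\psi|_V$. Axioms III and IV for $D^j$ give $\rho^\CC_\psi(ru+z,rv+z)=r^{2\xi_c}\rho^\CC_{\psi(r\cdot+z)}(u,v)$. The same relation then holds for $D^*$, and this is Axiom IV because $Q(\xi_c)=2$.

It remains to check that these functions can be taken measurable. Let $V_k$ be relatively compact open subsets of $V$ increasing to $V$. By \eqref{eq:local}, for rational $u,v$ the infimum in \eqref{eq:Dstar} equals
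\[
\inf_k\ \lim_{\varepsilon\to0}\ \inf\sum_i\rho^V_\psi(x_{i-1},x_i),
\]
where the last infimum is over finite chains of rational points of $V_k$ from $u$ to $v$ with Euclidean steps less than $\varepsilon$. This is a measurable function of $\psi|_V$. For general $\psi$ we redefine $D^*_\psi$ as the continuous extension of this expression with $V=\CC$, if that extension exists and is a metric, and as the Euclidean metric otherwise. This a.s.\ changes nothing for a GFF plus a continuous function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\xi_0=\min_j\xi_j$. It suffices to show that every subsequence has a further subsequence along which the convergence holds a.s. By Proposition~\ref{prop:compact}, Lemma~\ref{lem:global} and Proposition~\ref{prop:identify}, we may thus assume that $\tD^{\xi_j}_h\to cD^{\xi_c}_h$ a.s., locally uniformly.

We claim that $D^{\xi_c}_h(0,1)$, which lies in $(0,\infty)$ a.s., has a unique median. Otherwise there are $0<l<l'$ such that the events $\{D^{\xi_c}_h(0,1)\le l\}$ and $\{D^{\xi_c}_h(0,1)\ge l'\}$ both have probability $1/2$. For each $m$, the function
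\[
(t_1,\dots,t_m)\mapsto D^{\xi_c}_{h+t_1f_1+\dots+t_mf_m}(0,1)
\]
is continuous by Weyl scaling. By Fubini's theorem it a.s.\ avoids $(l,l')$ at almost every point of $\RR^m$, hence at every point. Since $\RR^m$ is connected, the event $\{D^{\xi_c}_h(0,1)\le l\}$ is shift invariant. It cannot have probability $1/2$, which proves the claim.

Medians converge under convergence in law when the limit has a unique median. So the median $\beta(\xi_j)/\alpha(\xi_j)$ of $\tD^{\xi_j}_h(0,1)$ tends to $c\beta(\xi_c)>0$. Therefore, a.s.\ and locally uniformly,
\[
\widehat D^{\xi_j}_h=\frac{\alpha(\xi_j)}{\beta(\xi_j)}\,\tD^{\xi_j}_h\longrightarrow\frac{cD^{\xi_c}_h}{c\beta(\xi_c)}=\widehat D^{\xi_c}_h .\qedhere
\]
\end{proof}

\begin{remark}
{\rm(a)} As noted in \cite{Kav26}, one has $\PP[D^\xi_h(0,1)\le\beta(\xi)]=1/2$ exactly; we did not use this. To see it for $\xi\le\xi_c$, take $f_1\ge0$ supported in $\DD$ with $f_1(0)>0$. Then $t\mapsto D^\xi_{h+tf_1}(0,1)$ is strictly increasing, so $D^\xi_h(0,1)$ has no atoms.

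{\rm(b)} Lemma~\ref{lem:global} and Proposition~\ref{prop:identify} reprove the result of \cite{DG24} that the critical metric induces the Euclidean topology. With $(\xi_c,2)$ replaced by $(\xi,Q(\xi))$ in Section~\ref{sec:end}, the same argument gives the continuity at each $\xi\in(0,\xi_c)$ proved in \cite{Kav25}.
\end{remark}

\end{document}
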